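\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\br}[1]{\overline{#1}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\aleq}{\lesssim}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{{\bf D}}
\newcommand{\En}{{\bf E}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\pfstep}[1]{\vskip.5em {\it #1}.}

\begin{document}

\title[Chern-Simons-Higgs in the Coulomb gauge]{A short proof of finite energy global well-posedness for the Chern-Simons-Higgs equations in the Coulomb gauge}
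\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh \cite{Oh} showed that the abelian Chern-Simons-Higgs system in the Coulomb gauge is locally well-posed in $H^{\gamma} \times H^{\gamma-1}$ for $3/4 < \gamma \leq 1$, and globally well-posed in the energy space. We give a simpler proof of both theorems, with the same hypotheses and conclusions. The solution is measured in a Morrey norm for which functions on the plane multiply like functions on the line. All gauge interactions are then controlled, at each fixed time, by a single product rule. Neither bilinear space-time estimates nor null structure are needed.
\end{abstract}
\maketitle

\section{Introduction}
On $\R^{1+2}$ with the metric $\mathrm{diag}(-1,1,1)$, consider a complex scalar field $\phi$ and a real 1-form $A_{\alpha}$. Put $\D_{\alpha} = \rd_{\alpha} - i A_{\alpha}$, $F_{\alpha\beta} = \rd_{\alpha} A_{\beta} - \rd_{\beta} A_{\alpha}$ and $J_{\alpha} = \Im(\phi \br{\D_{\alpha} \phi})$. The \emph{abelian Chern-Simons-Higgs system} is
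\begin{equation} \label{eq:CSH} \tag{CSH}
	F_{\alpha\beta} = \epsilon_{\alpha\beta\delta} J^{\delta}, \qquad
	\D^{\alpha} \D_{\alpha} \phi = m \phi + W(\phi).
\end{equation}
Here $\epsilon$ is totally antisymmetric with $\epsilon_{012} = 1$, $m \geq 0$, and $W(\phi) = \phi V'(\abs{\phi}^{2})$ for a real polynomial $V$ with $V(0) = 0$.

The purpose of this note is to give a short proof of the two theorems of Oh \cite{Oh} on \eqref{eq:CSH} in the Coulomb gauge: local well-posedness (LWP) in $H^{\gamma} \times H^{\gamma-1}$ for $\gamma > 3/4$, and global well-posedness (GWP) for data of finite energy.

The model is due to Hong-Kim-Pac \cite{HKP} and Jackiw-Weinberg \cite{JW}. Its Cauchy problem was studied by Chae-Choe \cite{CC}, Huh \cite{Huh07}, \cite{Huh11} and Bournaveas \cite{Bou}. In the Lorenz gauge, Selberg-Tesfahun \cite{ST} reached the energy space and Huh-Oh \cite{HO} the range $\gamma > 3/4$. Pecher \cite{P1}, \cite{P2} treated the temporal gauge. The last four papers rely on null structure and on product estimates in wave-Sobolev spaces.

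In the Coulomb gauge, the proof in \cite{Oh} is the only one we know. It starts from the linear and bilinear Strichartz estimates of Klainerman-Tataru \cite{KT}, and derives five space-time product estimates, each by its own analysis of frequency interactions. One of them is a Wente-type inequality, which uses a null form in the equation for $A_{0}$. The quintic terms are estimated separately, and each step of the iteration solves a wave equation with the rough coefficient $A_{0}$.

We replace this analysis by a choice of norm. For a function on $\R^{2}$, let
\begin{equation} \label{eq:M}
	\nrm{u}_{M} := \sup_{B} \, r_{B}^{-1/2} \nrm{u}_{L^{2}(B)},
\end{equation}
where $B$ runs over all discs and $r_{B}$ is the radius of $B$. This Morrey norm scales like $L^{2}(\R)$. Write $M^{s}$ for the corresponding space with $s$ derivatives. The proof rests on two facts, both proved below.
\begin{itemize}
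\item Locally in time, a free wave of regularity $H^{\gamma}$ lies in $L^{4}_{t} M^{\gamma - 1/4}$ (Lemma \ref{lem:Str}).
\item For $s > 1/2$, the space $M^{s}$ behaves like $H^{s}(\R)$: it is an algebra and it acts on $M^{s-1}$. The same inequality bounds products in Sobolev norms (Lemma \ref{lem:prod}).
\end{itemize}
The threshold $3/4$ is thus $1/4 + 1/2$. By the second fact, every component of the potential $A \approx \nb^{-1}(\phi \, \D \phi)$ is as regular as $\phi$, so $A_{0}$ needs no cancellation. The cubic and quintic terms all come from one trilinear operator, and the system is solved by a contraction around the free wave flow. Time enters the nonlinear estimates only through H\"older's inequality.

\begin{remark}
Several ingredients are borrowed. The use of $\D_{t} \phi$ as an unknown, which removes $\rd_{t} A_{0}$ and makes the elliptic equations triangular, is Oh's idea; Duhamel's formula for \eqref{eq:system} below is his twisted Duhamel formula. Bournaveas-Candy-Machihara \cite{BCM} eliminated the potential and avoided null structure for the Chern-Simons-Dirac system, using the bilinear estimates of \cite{KT}. Strichartz estimates for local $L^{2}$ norms were introduced by Tao \cite{Tao}, and Klainerman-Rodnianski-Tao \cite{KRT} used this approach to reprove the estimates of \cite{KT}. Our proof of Lemma \ref{lem:Str} is Tao's argument in two dimensions, with the supremum over scales taken inside the time integral. The $M^{s}$ are Besov-Morrey spaces in the sense of Kozono-Yamazaki \cite{KY}, and we multiply in them by Bony's method \cite{Bony}; see \cite{Saw} for related product estimates. The final a priori bound follows \cite{ST} and \cite{Oh}. Our contribution is the observation that Lemma \ref{lem:prod} reduces the whole nonlinear analysis to fixed-time estimates.
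\end{remark}

\subsection{Basic properties of \eqref{eq:CSH}}
The energy of a solution is
\begin{equation*}
	\En := \frac{1}{2} \int_{\R^{2}} \abs{\D_{t} \phi}^{2} + \abs{\D_{1} \phi}^{2} + \abs{\D_{2} \phi}^{2} + m \abs{\phi}^{2} + V(\abs{\phi}^{2}) \, \ud x.
\end{equation*}
The system is invariant under $(A_{\alpha}, \phi) \mapsto (A_{\alpha} + \rd_{\alpha} \vartheta, e^{i \vartheta} \phi)$ for real $\vartheta$. Imposing the \emph{Coulomb condition} $\rd_{1} A_{1} + \rd_{2} A_{2} = 0$, and writing $\Box = -\rd_{t}^{2} + \Delta$, one obtains
\begin{equation} \label{eq:CSH-C} \tag{CSH-Coulomb}
\left\{
\begin{aligned}
	& \Delta A_{1} = \rd_{2} J_{0}, \qquad \Delta A_{2} = - \rd_{1} J_{0}, \qquad \Delta A_{0} = \rd_{2} J_{1} - \rd_{1} J_{2}, \\
	& \Box \phi + i \rd_{t} (A_{0} \phi) = m \phi + 2 i A^{k} \rd_{k} \phi - i A_{0} \D_{t} \phi + A^{k} A_{k} \phi + W(\phi),
\end{aligned}
\right.
\end{equation}
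with $k$ summed over $1, 2$.

\subsection{Main results}
Let $\cH^{\sigma} := H^{\sigma} \times H^{\sigma-1}$. A \emph{Coulomb $\gamma$-initial data set} consists of $(f, g) \in \cH^{\gamma}$ and the solution $a_{k} \in \dot{H}^{1/2}$ of\footnote{This is the sign dictated by \eqref{eq:CSH} and \eqref{eq:CSH-C}. The constraint is printed with the opposite sign in \cite{Oh}.}
\begin{equation*}
	\rd_{1} a_{1} + \rd_{2} a_{2} = 0, \qquad \rd_{1} a_{2} - \rd_{2} a_{1} = - \Im(f \br{g}).
\end{equation*}
For $\gamma > 3/4$ there is exactly one such $a_{k}$; see \S \ref{subsec:elliptic}. The initial conditions are $(A_{k}, \phi, \D_{t} \phi)(0) = (a_{k}, f, g)$. The space $S^{\gamma}(I) \subset C_{t}(I; H^{\gamma})$ below is the one used in \cite{Oh}, and is recalled in \S \ref{subsec:spaces}.

\begin{theorem}[Local well-posedness] \label{thm:lwp}
Let $3/4 < \gamma \leq 1$ and $\deg V < 1 + \frac{1}{1-\gamma}$, the degree being arbitrary if $\gamma = 1$. For each $R_{0} > 0$ there is\footnote{$T$ depends on $V$ through its degree and a bound for its coefficients. The latter dependence is implicit in \cite{Oh}.} $T = T(R_{0}, m, \gamma, V) > 0$ such that the following holds on $I = (-T, T)$ for all Coulomb $\gamma$-initial data sets with $\nrm{(f,g)}_{\cH^{\gamma}} < R_{0}$.
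\begin{enumerate}
\item The initial value problem for \eqref{eq:CSH-C} has a solution with
\begin{equation} \label{eq:class}
	(A_{\alpha}, \phi, \D_{t} \phi) \in C_{t}(I; \dot{H}^{1/2}) \times S^{\gamma}(I) \times S^{\gamma-1}(I),
\end{equation}
and $\nrm{(\phi, \D_{t} \phi)}_{S^{\gamma}(I) \times S^{\gamma-1}(I)} \aleq \nrm{(f,g)}_{\cH^{\gamma}}$.
\item There is no other solution in the class \eqref{eq:class}.
\item The solution, as an element of \eqref{eq:class}, is a smooth function of $(f,g)$.
\item If $(f,g) \in \cH^{\sigma}$ for some $\sigma > \gamma$, then $(\phi, \D_{t} \phi) \in C_{t}(I; \cH^{\sigma})$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Finite energy global well-posedness] \label{thm:gwp}
Suppose that $V(r) \geq - \kappa^{2} r$ for some $\kappa \geq 0$ and all $r \geq 0$. Then for $\gamma = 1$ the solutions of Theorem \ref{thm:lwp} extend to all $t \in \R$.
\end{theorem}

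\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the product rule and the linear theory. We apply the product rule to the elliptic equations in Section \ref{sec:A} and to the wave equation in Section \ref{sec:phi}. The two theorems are proved in Section \ref{sec:main}.

\section{Preliminaries} \label{sec:prelim}
\subsection{Notations}
\begin{itemize}
\item Function spaces without a subscript are over $\R^{2}$, and $\nrm{\cdot}_{p} := \nrm{\cdot}_{L^{p}(\R^{2})}$. We regard $\dot{H}^{1/2}$ as a subspace of $L^{4}$. Multilinearity and smoothness are over $\R$.
\item $\lambda, \mu, \nu$ range over $1, 2, 4, \ldots$ unless we say otherwise.
\item We fix $\gamma$ and $V$ as in Theorem \ref{thm:lwp}. Its hypotheses allow us to fix $q < \infty$, and then $s$, with
\begin{equation} \label{eq:qs}
	\max \{ 4, \deg V - 1 \} < q < \frac{1}{1-\gamma}, \qquad \frac{1}{2} < s < \gamma - \frac{1}{2} + \frac{1}{q}.
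\end{equation}
\item Implicit constants may depend on $m$, $V$ and the exponents.
\end{itemize}

\subsection{Basic inequalities}
We use Schur's test and the inequalities of Young, Sobolev, Gagliardo-Nirenberg, Bernstein and Hardy-Littlewood-Sobolev, together with two more textbook facts.

The first is the Sobolev product law $\dot{H}^{1/2} \cdot \dot{H}^{3/4} \subset \dot{H}^{1/4}$ on $\R^{2}$; see \cite[Corollary 2.55]{BCD}. With $L^{4} \cdot L^{4} \subset L^{2}$ and duality, it gives continuous products
\begin{equation} \label{eq:Sob}
	\dot{H}^{1/2} \cdot H^{3/4} \subset H^{1/4}, \qquad
	H^{3/4} \cdot H^{-1/4} \subset \dot{H}^{-1/2}, \qquad
	\dot{H}^{1/2} \cdot H^{-1/4} \subset H^{-3/4}.
\end{equation}
These give a meaning to every term of \eqref{eq:CSH-C} that involves $A$ or $J$.

The second is the form of the Fourier transform of the circle; see \cite[\S 1.2]{Sogge}:
\begin{equation} \label{eq:circle}
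	\int_{\mathbb S^{1}} e^{i x \cdot \xi} \, \ud \xi = \sum_{\pm} e^{\pm i \abs{x}} b_{\pm}(\abs{x}), \qquad
	\abs{b_{\pm}^{(n)}(r)} \aleq_{n} (1+r)^{-1/2-n} \quad (n \geq 0).
\end{equation}

\subsection{Littlewood-Paley theory and the product rule}
Fix a smooth cutoff $\chi$ with $\chi = 1$ for $\abs{\xi} \leq 2$ and $\chi = 0$ for $\abs{\xi} \geq 4$. For $\lambda > 0$, let $P_{\leq \lambda}$ have symbol $\chi(\xi/\lambda)$. Set $P_{1} := P_{\leq 1}$, $P_{\lambda} := P_{\leq \lambda} - P_{\leq \lambda/2}$ for dyadic $\lambda \geq 2$, and $u_{\lambda} := P_{\lambda} u$. Products of distributions are understood as $uv = \lim_{\lambda \to \infty} (P_{\leq \lambda} u)(P_{\leq \lambda} v)$, which is consistent with \eqref{eq:Sob}.

Let $E$ be either $L^{2}$ or the space $M$ of \eqref{eq:M}. Both are translation invariant, so convolution with an $L^{1}$ kernel is bounded on $E$. Define
\begin{equation*}
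	\nrm{u}_{E^{\sigma}}^{2} := \sum_{\lambda \geq 1} \lambda^{2\sigma} \nrm{u_{\lambda}}_{E}^{2}, \qquad
	[u]_{E^{\sigma}}^{2} := \sum_{\lambda \geq 2} \lambda^{2\sigma} \nrm{u_{\lambda}}_{E}^{2}.
\end{equation*}
For $E = L^{2}$ we have $E^{\sigma} = H^{\sigma}$. The seminorm is needed because $A_{\alpha} \notin L^{2}$ in general.

For any $\lambda > 0$ put $\omega_{\lambda}(x) := \lambda^{2} (1 + \abs{\lambda x}^{2})^{-2}$. Summing over concentric discs of radii $2^{n}/\lambda$, we get the pointwise bound
\begin{equation} \label{eq:avg}
	\omega_{\lambda} * \abs{u}^{2} \aleq \sum_{n \geq 0} \lambda^{2} 2^{-4n} \, \frac{2^{n}}{\lambda} \nrm{u}_{M}^{2} \aleq \lambda \nrm{u}_{M}^{2}.
\end{equation}
By H\"older, $\nrm{u}_{M} \aleq \nrm{u}_{4}$. If $\widehat{v}$ is supported in $\{\abs{\xi} \leq 4\lambda\}$, then
\begin{equation} \label{eq:Bern}
	\lambda^{-1/2} \nrm{v}_{\infty} \aleq \nrm{v}_{M} \aleq \lambda^{1/2} \nrm{v}_{2}.
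\end{equation}
The first bound follows from \eqref{eq:avg}, since $\abs{v}^{2} = \abs{P_{\leq 2\lambda} v}^{2} \aleq \omega_{\lambda} * \abs{v}^{2}$. The second follows from Bernstein's inequality for $\nrm{v}_{4}$. As $s > 1/2$, we obtain in particular $M^{s} \subset L^{\infty}$.

The following lemma is our main tool.

\begin{lemma}[Product rule] \label{lem:prod}
Let $\sigma > 1/2$, $j \in \{0, 1\}$ and $E \in \{L^{2}, M\}$. Then
\begin{equation*}
	\nrm{uv}_{E^{\sigma-j}} \aleq \nrm{u}_{M^{s}} \nrm{v}_{E^{\sigma-j}} + [u]_{E^{\sigma}} \nrm{v}_{M^{s-j}}.
\end{equation*}
\end{lemma}

\begin{proof}
We always place the factor of lower frequency in $M$. We claim that
\begin{equation} \label{eq:dyadic}
	\nrm{P_{\lambda}(u_{\mu} v_{\nu})}_{E} \aleq \min\{\lambda, \mu\}^{1/2} \nrm{u_{\mu}}_{M} \nrm{v_{\nu}}_{E}.
\end{equation}
The bound with $\mu^{1/2}$ follows by estimating $\nrm{u_{\mu}}_{\infty}$ with \eqref{eq:Bern}. For the bound with $\lambda^{1/2}$, note that the kernel of $P_{\lambda}$ is $O(\omega_{\lambda})$. By Cauchy-Schwarz and \eqref{eq:avg},
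\begin{equation*}
	\abs{P_{\lambda}(u_{\mu} v_{\nu})}^{2} \aleq (\omega_{\lambda} * \abs{u_{\mu}}^{2}) (\omega_{\lambda} * \abs{v_{\nu}}^{2}) \aleq \lambda \nrm{u_{\mu}}_{M}^{2} \, (\omega_{\lambda} * \abs{v_{\nu}}^{2}).
\end{equation*}
Integrating over $\R^{2}$ if $E = L^{2}$, and over a disc if $E = M$, proves \eqref{eq:dyadic}.

Now let $\mu \leq \nu$. The left side of \eqref{eq:dyadic} vanishes unless $\lambda \leq 8 \nu$ and $\nu \leq 8 \max\{\lambda, \mu\}$. The second condition says that $\min\{\lambda, \mu\} \leq 8 \lambda \mu / \nu$. Hence
\begin{equation*}
	\lambda^{\sigma-j} \nrm{P_{\lambda}(u_{\mu} v_{\nu})}_{E} \aleq \mathbf{1}_{\lambda \leq 8\nu} \, (\lambda/\nu)^{\sigma - j + 1/2} \, \mu^{1/2} \nrm{u_{\mu}}_{M} \, \nu^{\sigma-j} \nrm{v_{\nu}}_{E},
\end{equation*}
and the same holds with $u$ and $v$ exchanged. Since $\sigma - j + 1/2 > 0$, Young's inequality for sequences gives
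\begin{equation*}
	\nrm{uv}_{E^{\sigma-j}} \aleq \Big\Vert \nu^{\sigma-j} \nrm{v_{\nu}}_{E} \sum_{\mu \leq \nu} \mu^{1/2} \nrm{u_{\mu}}_{M} \Big\Vert_{\ell^{2}_{\nu}}
	+ \Big\Vert \nu^{\sigma-j} \nrm{u_{\nu}}_{E} \sum_{\mu < \nu} \mu^{1/2} \nrm{v_{\mu}}_{M} \Big\Vert_{\ell^{2}_{\nu}}.
\end{equation*}
Because $s > 1/2$, the first inner sum is $\aleq \nrm{u}_{M^{s}}$. The second is $\aleq \nu^{j} \nrm{v}_{M^{s-j}}$, and it is empty when $\nu = 1$.
\end{proof}

\subsection{Linear theory for the wave equation}
Dispersion is used only in the next lemma.

\begin{lemma}[Strichartz estimate in $M$] \label{lem:Str}
If $4 \leq p \leq \infty$ and $\widehat{f}$ is supported in $\{\lambda \leq \abs{\xi} \leq 4\lambda\}$, then
\begin{equation*}
	\nrm{e^{\pm i t \abs{\nb}} f}_{L^{p}_{t}(\R; M)} \aleq \lambda^{1/2 - 1/p} \nrm{f}_{2}.
\end{equation*}
\end{lemma}

\begin{proof}
By scaling and time reversal, take $\lambda = 1$ and the sign $+$. The case $p = \infty$ is \eqref{eq:Bern}, so by H\"older it suffices to treat $p = 4$.

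Let $\zeta \in C_{c}^{\infty}(0, \infty)$ be real and equal to $1$ on $[1,4]$. By \eqref{eq:circle}, the kernel of $e^{it\abs{\nb}} \zeta(\abs{\nb})^{2}$ is
\begin{equation*}
	K_{t}(x) = c \sum_{\pm} \int_{0}^{\infty} e^{i \rho (t \pm \abs{x})} \, b_{\pm}(\rho \abs{x}) \zeta(\rho)^{2} \rho \, \ud \rho.
\end{equation*}
The amplitude and its $\rho$-derivatives are $O((1+\abs{x})^{-1/2})$. Three integrations by parts give
\begin{equation*}
	\abs{K_{t}(x)} \aleq (1+\abs{x})^{-1/2} \big(1 + \big\vert \abs{x} - \abs{t} \big\vert \big)^{-3} \leq \abs{t}^{-1/2} \big(1 + \big\vert \abs{x} - \abs{t} \big\vert \big)^{-2}.
\end{equation*}
Any circle meets a disc $B$ in an arc of length at most $2 \pi r_{B}$. In polar coordinates we therefore find $\int_{B} \abs{K_{t}} \, \ud x \aleq r_{B} \abs{t}^{-1/2}$. By Schur's test, for any discs $B$ and $B'$,
\begin{equation} \label{eq:disp}
	\nrm{K_{t} * (\mathbf{1}_{B'} h)}_{L^{2}(B)} \aleq (r_{B} r_{B'})^{1/2} \abs{t}^{-1/2} \nrm{h}_{2}.
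\end{equation}

Fix a finite family of discs, choose one of them, $B(t)$, measurably in $t$, and set
\begin{equation*}
	\Gamma h(t) := r_{B(t)}^{-1/2} \, \mathbf{1}_{B(t)} \, e^{it\abs{\nb}} \zeta(\abs{\nb}) h.
\end{equation*}
By \eqref{eq:disp} and the Hardy-Littlewood-Sobolev inequality,
\begin{equation*}
	\nrm{\Gamma^{*} G}_{2}^{2} \aleq \iint \abs{t-t'}^{-1/2} \nrm{G(t)}_{2} \nrm{G(t')}_{2} \, \ud t \, \ud t' \aleq \nrm{G}_{L^{4/3}_{t} L^{2}}^{2}.
\end{equation*}
So $\Gamma : L^{2} \to L^{4}_{t} L^{2}$ is bounded, uniformly in all these choices. Take $B(t)$ to maximize $r_{B}^{-1/2} \nrm{e^{it\abs{\nb}} f}_{L^{2}(B)}$ within the family. Let the family increase to the set of all discs with rational center and radius, and apply monotone convergence.
\end{proof}

\subsection{Function spaces for the wave equation} \label{subsec:spaces}
Let $I \subset [-1,1]$ be an interval containing $0$, and put $\cM^{s} := M^{s} \times M^{s-1}$. We iterate in the space $X(I)$ of continuous maps $U : I \to \cH^{\gamma}$ for which
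\begin{equation*}
	\nrm{U}_{X(I)} := \nrm{U}_{L^{\infty}_{t}(I; \cH^{\gamma})} + \nrm{U}_{L^{q}_{t}(I; \cM^{s})} < \infty.
\end{equation*}
It is complete, by \eqref{eq:Bern} and Fatou's lemma. Let $\cL(\phi, \psi) := (\psi, \Delta \phi)$, so that
\begin{equation*}
	e^{t \cL} = \begin{pmatrix} \cos t\abs{\nb} & \abs{\nb}^{-1} \sin t \abs{\nb} \\ - \abs{\nb} \sin t \abs{\nb} & \cos t \abs{\nb} \end{pmatrix}
\end{equation*}
is a strongly continuous group on each $\cH^{\sigma}$. For $U_{0} \in \cH^{\gamma}$ and $G \in L^{1}_{t}(I; \cH^{\gamma})$, the unique solution in $C_{t}(I; \cH^{\gamma})$ of $\rd_{t} U = \cL U + G$, $U(0) = U_{0}$ is
\begin{equation*}
	\Phi(U_{0}, G)(t) := e^{t\cL} U_{0} + \int_{0}^{t} e^{(t-t') \cL} G(t') \, \ud t'.
\end{equation*}

\begin{lemma} \label{lem:lin}
There is $C_{0}$, independent of $I$, such that
\begin{equation*}
	\nrm{\Phi(U_{0}, G)}_{X(I)} \leq C_{0} \big( \nrm{U_{0}}_{\cH^{\gamma}} + \nrm{G}_{L^{1}_{t}(I; \cH^{\gamma})} \big).
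\end{equation*}
\end{lemma}

\begin{proof}
By Minkowski's inequality we may assume $G = 0$. Apply \eqref{eq:Bern} to $P_{1} e^{t\cL} U_{0}$, and Lemma \ref{lem:Str} with $p = q$ to $P_{\lambda} e^{t\cL} U_{0}$ for $\lambda \geq 2$. These bounds can be square-summed, because $q \geq 2$ and $s + 1/2 - 1/q < \gamma$.
\end{proof}

The rest of this subsection serves only to state the result in the spaces of \cite{Oh}. Well-posedness in $X(I)$, and global existence, do not depend on it.

Here $\lambda$ and $\mu$ range over $2^{\mathbb Z}$, and $\dot{P}_{\lambda} := P_{\leq \lambda} - P_{\leq \lambda/2}$. For $\mu < \lambda$, cover $\{\lambda/4 \leq \abs{\xi} \leq 4 \lambda\}$ by boundedly overlapping discs $c$ of radius $\mu$. Take a subordinate partition of unity $\chi_{c}$ with the usual bounds $\abs{\nb^{n} \chi_{c}} \aleq_{n} \mu^{-n}$, and let $P_{c}$ have symbol $\chi_{c}$. Put $Q_{\mu, \lambda} v := (\sum_{c} \abs{P_{c} v}^{2})^{1/2}$ and $Q_{\lambda, \lambda} v := \abs{v}$. Then $S^{\sigma}(I)$ is the completion of the smooth Schwartz-valued functions on $I$ in the norm given by
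\begin{align*}
	\nrm{u}_{S^{\sigma}}^{2} &:= \sum_{\lambda \in 2^{\mathbb Z}} \max\{1, \lambda\}^{2\sigma} \nrm{\dot{P}_{\lambda} u}_{S_{\lambda}}^{2}, \\
	\nrm{v}_{S_{\lambda}}^{2} &:= \nrm{v}_{L^{\infty}_{t} L^{2}}^{2} + \sup_{\mu \leq \lambda} \mu^{-1} \lambda^{-1/2} \nrm{Q_{\mu,\lambda} v}_{L^{4}_{t} L^{\infty}}^{2}.
\end{align*}

\begin{lemma} \label{lem:S}
Lemma \ref{lem:lin} also holds with $S^{\gamma}(I) \times S^{\gamma-1}(I)$ in place of $X(I)$. Moreover, $S^{\gamma}(I) \times S^{\gamma-1}(I) \subset X(I)$.
\end{lemma}

\begin{proof}
Let $v = \dot{P}_{\lambda} u$ and $\mu \leq \lambda$, and let $B$ be a disc of radius $1/\mu$. We claim that at each time
\begin{equation} \label{eq:compare}
	\mu \nrm{v}_{L^{2}(B)} \aleq \nrm{Q_{\mu,\lambda} v}_{\infty} \aleq \mu^{1/2} \nrm{v}_{M}.
\end{equation}
For $\mu = \lambda$ this is H\"older and \eqref{eq:Bern}, so let $\mu < \lambda$. Translating and dilating a fixed Schwartz function, we find $\eta$ with $\abs{\eta} \geq 1$ on $B$, $\nrm{\eta}_{2} \aleq 1/\mu$, and $\widehat{\eta}$ supported in $\{\abs{\xi} \leq \mu\}$. The functions $\eta P_{c} v$ have boundedly overlapping Fourier supports. The first inequality follows:
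\begin{equation*}
	\nrm{\eta v}_{2}^{2} \aleq \sum_{c} \nrm{\eta P_{c} v}_{2}^{2} \aleq \mu^{-2} \nrm{Q_{\mu,\lambda} v}_{\infty}^{2}.
\end{equation*}
For the second we use a classical argument (cf.\ \cite{RdF}). Fix $x$ and let $h(y) := v(x+y)/(1+\abs{\mu y}^{2})$. Then $P_{c} v(x)$ is a constant multiple of $\int \widehat{h} \, (1 - \mu^{2} \Delta) \chi_{c} \, \ud \xi$, so $\abs{P_{c} v(x)} \aleq \mu \nrm{\widehat{h}}_{L^{2}(c)}$. Hence $(Q_{\mu,\lambda} v(x))^{2} \aleq \mu^{2} \nrm{h}_{2}^{2} = (\omega_{\mu} * \abs{v}^{2})(x)$, and \eqref{eq:avg} applies.

The second inequality in \eqref{eq:compare} gives $\nrm{v}_{S_{\lambda}} \aleq \nrm{v}_{L^{\infty}_{t} L^{2}} + \lambda^{-1/4} \nrm{v}_{L^{4}_{t} M}$. We now repeat the proof of Lemma \ref{lem:lin}, using \eqref{eq:Bern} for $\lambda \leq 1$ and Lemma \ref{lem:Str} with $p = 4$ for $\lambda \geq 2$. This bounds $\Phi(U_{0}, G)$ in $S^{\gamma} \times S^{\gamma-1}$. Approximating $U_{0}$ and $G$ by Schwartz functions shows that it belongs to the completion.

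For the inclusion, let $\lambda \geq 2$. In \eqref{eq:M}, use $\nrm{v}_{2}$ for discs of radius $\geq 1$, use $\nrm{v}_{\infty}$ for radius $\leq 1/\lambda$, and use \eqref{eq:compare} in between. This gives
\begin{equation*}
	\nrm{v}_{M} \aleq \nrm{v}_{2} + \sum_{1 \leq \mu \leq \lambda} \mu^{-1/2} \nrm{Q_{\mu,\lambda} v}_{\infty}.
\end{equation*}
Thus $\nrm{v}_{L^{p}_{t} M} \aleq \lambda^{1/2 - 1/p} (\log \lambda) \nrm{v}_{S_{\lambda}}$ for $p = 4$. The same holds for $p = \infty$ by \eqref{eq:Bern}, and so for $p = q$. By the strict upper bound on $s$ in \eqref{eq:qs}, we can sum over $\lambda \geq 2$. The piece $P_{1} u$ is covered by \eqref{eq:Bern}.
\end{proof}

\section{Estimates for $A_{\alpha}$} \label{sec:A}
\subsection{Structure of the elliptic equations} \label{subsec:elliptic}
As in \cite{Oh}, the unknown is $U = (\phi, \psi)$ with $\psi = \D_{t} \phi$. For $U \in \cH^{\gamma}$, set
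\begin{equation} \label{eq:A}
\begin{gathered}
	A_{1} = \Delta^{-1} \rd_{2} \Im(\phi \br{\psi}), \qquad A_{2} = - \Delta^{-1} \rd_{1} \Im(\phi \br{\psi}), \\
	A_{0} = \Delta^{-1} \rd_{2} \Im(\phi \br{\D_{1} \phi}) - \Delta^{-1} \rd_{1} \Im(\phi \br{\D_{2} \phi}).
\end{gathered}
\end{equation}
From \eqref{eq:Sob} we get in turn $A_{1}, A_{2} \in \dot{H}^{1/2}$, then $\D_{k} \phi \in H^{-1/4}$, and then $A_{0} \in \dot{H}^{1/2}$. So $U \mapsto A_{\alpha}$ is a continuous polynomial map from $\cH^{\gamma}$ to $\dot{H}^{1/2}$. A harmonic function in $L^{4}$ vanishes, so \eqref{eq:A} is the only solution in $\dot{H}^{1/2}$ of the elliptic equations in \eqref{eq:CSH-C}. In the same way, its first line with $U = (f,g)$ gives the unique $a_{k}$.

\subsection{Multilinear estimates}
Up to complex conjugation, each term in \eqref{eq:A} has the form $\cA(u,v) := \Delta^{-1} \rd_{k}(uv)$. For $j = 0, 1$ let
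\begin{equation*}
	\nrm{u}_{Y_{j}} := \nrm{u}_{H^{\gamma-j}} + \nrm{u}_{M^{s-j}}.
\end{equation*}

\begin{lemma} \label{lem:A}
For $\sigma > 1/2$ and $E \in \{L^{2}, M\}$,
\begin{align}
	[\cA(u,v)]_{E^{\sigma}} &\aleq \nrm{u}_{E^{\sigma}} \nrm{v}_{Y_{1}} + \nrm{u}_{Y_{0}} \nrm{v}_{E^{\sigma-1}}, \label{eq:A1} \\
	\nrm{\cA(u,v)}_{M^{s}} &\aleq \nrm{u}_{Y_{0}} \nrm{v}_{Y_{1}}. \label{eq:A2}
\end{align}
\end{lemma}

\begin{proof}
At frequency $\lambda \geq 2$, the operator $\Delta^{-1} \rd_{k}$ acts by a kernel of $L^{1}$ norm $O(1/\lambda)$. Hence $[\cA(u,v)]_{E^{\sigma}} \aleq \nrm{uv}_{E^{\sigma-1}}$, and \eqref{eq:A1} is Lemma \ref{lem:prod} with $j = 1$. For \eqref{eq:A2}, take $E^{\sigma} = M^{s}$ in \eqref{eq:A1}, and bound the remaining piece by \eqref{eq:Sob}:
\begin{equation*}
	\nrm{P_{1} \cA(u,v)}_{M} \aleq \nrm{\cA(u,v)}_{4} \aleq \nrm{uv}_{\dot{H}^{-1/2}} \aleq \nrm{u}_{H^{\gamma}} \nrm{v}_{H^{\gamma-1}}. \qedhere
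\end{equation*}
\end{proof}

\section{Estimates for $\phi$} \label{sec:phi}
\subsection{Structure of the wave equation}
We have $\rd_{t} \phi = \psi + i A_{0} \phi$ and $\Box \phi + i \rd_{t}(A_{0} \phi) = \Delta \phi - \rd_{t} \psi$. Therefore, for $U \in X(I)$ and $A_{\alpha} \in C_{t} \dot{H}^{1/2}$, the system \eqref{eq:CSH-C} is equivalent to \eqref{eq:A} together with
\begin{equation} \label{eq:system}
	\rd_{t} U = \cL U + \cN(U), \qquad
	\cN(U) := \begin{pmatrix} i A_{0} \phi \\ i A_{0} \psi - 2 i A^{k} \rd_{k} \phi - A^{k} A_{k} \phi - m \phi - W(\phi) \end{pmatrix}.
\end{equation}
Let $\cT(u,v,z) := \cA(u,v) z$. Suppressing constants, indices and complex conjugates, $A_{k} \phi$ is $w := \cT(\phi, \psi, \phi)$, and the gauge terms in $\cN$ are
\begin{equation} \label{eq:list}
\begin{aligned}
	A_{0} \phi &= \cT(\phi, \nb \phi, \phi) + \cT(\phi, w, \phi), & \qquad A^{k} \rd_{k} \phi &= \cT(\phi, \psi, \nb \phi), \\
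	A_{0} \psi &= \cT(\phi, \nb \phi, \psi) + \cT(\phi, w, \psi), & A^{k} A_{k} \phi &= \cT(\phi, \psi, w).
\end{aligned}
\end{equation}
In particular, $\cN(U)$ is a finite sum of terms $\Lambda(U, \ldots, U)$ with $\Lambda$ multilinear of degree $d \geq 1$.

\subsection{Multilinear estimates}
One estimate covers all of \eqref{eq:list}.

\begin{lemma} \label{lem:T}
For $\sigma > 1/2$, $j \in \{0,1\}$ and $E \in \{L^{2}, M\}$,
\begin{equation*}
	\nrm{\cT(u,v,z)}_{E^{\sigma-j}} \aleq \nrm{u}_{Y_{0}} \nrm{v}_{Y_{1}} \nrm{z}_{E^{\sigma-j}}
	+ \big( \nrm{u}_{E^{\sigma}} \nrm{v}_{Y_{1}} + \nrm{u}_{Y_{0}} \nrm{v}_{E^{\sigma-1}} \big) \nrm{z}_{Y_{j}}.
\end{equation*}
In particular, $\nrm{\cT(u,v,z)}_{Y_{j}} \aleq \nrm{u}_{Y_{0}} \nrm{v}_{Y_{1}} \nrm{z}_{Y_{j}}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:prod} to the product of $\cA(u,v)$ and $z$, and insert Lemma \ref{lem:A}. For the last statement, take $E^{\sigma} = H^{\gamma}$ and $E^{\sigma} = M^{s}$.
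\end{proof}

For the self-interaction we use the following inequality.

\begin{lemma} \label{lem:W}
For $\sigma > 0$ and functions $u^{0}, \ldots, u^{n}$ with $n \geq 1$,
\begin{equation*}
	\nrm{u^{0} \cdots u^{n}}_{H^{\sigma-1}} \aleq \sum_{k} \nrm{u^{k}}_{H^{\sigma}} \prod_{\ell \neq k} \nrm{u^{\ell}}_{2n}.
\end{equation*}
\end{lemma}

\begin{proof}
Write $u_{<\nu} = \sum_{\mu < \nu} u_{\mu}$ and $u_{\leq \nu} = \sum_{\mu \leq \nu} u_{\mu}$. Singling out the first factor of highest frequency, we have
\begin{equation*}
	u^{0} \cdots u^{n} = \sum_{k} \sum_{\nu} u^{k}_{\nu} \prod_{\ell < k} u^{\ell}_{<\nu} \prod_{\ell > k} u^{\ell}_{\leq \nu}.
\end{equation*}
Each summand has frequency $O(\nu)$. By H\"older and Bernstein's inequality $\nrm{P_{\lambda} h}_{2} \aleq \lambda \nrm{h}_{1}$,
\begin{equation*}
	\lambda^{\sigma-1} \nrm{P_{\lambda}(u^{0} \cdots u^{n})}_{2} \aleq \sum_{k} \sum_{\nu \gtrsim \lambda} (\lambda/\nu)^{\sigma} \, \nu^{\sigma} \nrm{u^{k}_{\nu}}_{2} \prod_{\ell \neq k} \nrm{u^{\ell}}_{2n}.
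\end{equation*}
Now apply Young's inequality for sequences.
\end{proof}

It remains to integrate in time. Put $\theta := 1 - \max\{4, \deg V - 1\}/q > 0$.

\begin{proposition} \label{prop:N}
Let $\sigma \geq \gamma$ and $I \subset [-1,1]$. Each multilinear term $\Lambda$ of $\cN$ satisfies
\begin{equation*}
	\nrm{\Lambda(U^{1}, \ldots, U^{d})}_{L^{1}_{t}(I; \cH^{\sigma})} \aleq \abs{I}^{\theta} \sum_{k} \nrm{U^{k}}_{L^{\infty}_{t}(I; \cH^{\sigma})} \prod_{\ell \neq k} \nrm{U^{\ell}}_{X(I)}.
\end{equation*}
\end{proposition}

\begin{proof}
Both $\nb$ and the identity map $E^{\sigma}$ to $E^{\sigma-1}$, and $Y_{0}$ to $Y_{1}$. Apply Lemma \ref{lem:T} with $j = 0$ to $w$ and $A_{0} \phi$, and with $j = 1$ to the other terms of \eqref{eq:list}. At each time, every gauge term then obeys
\begin{equation} \label{eq:fixed}
	\nrm{\Lambda(U^{1}, \ldots, U^{d})}_{\cH^{\sigma}} \aleq \sum_{k} \nrm{U^{k}}_{\cH^{\sigma}} \prod_{\ell \neq k} \nrm{U^{\ell}}_{Y_{0} \times Y_{1}}, \qquad d = 3 \hbox{ or } 5.
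\end{equation}
Each product over $\ell$ has at most four factors, all in $L^{q}_{t}$. H\"older in time gives the claim, with the factor $\abs{I}^{1 - (d-1)/q} \aleq \abs{I}^{\theta}$.

The other terms are multiples of $(0, \abs{\phi}^{n} \phi)$ with $n$ even. The case $n = 0$ is trivial. Otherwise $2 \leq n \leq 2(\deg V - 1) < 2/(1-\gamma)$, so $H^{\gamma} \subset L^{n}$ and
\begin{equation*}
	\nrm{\phi}_{2n}^{2} \leq \nrm{\phi}_{n} \nrm{\phi}_{\infty} \aleq \nrm{\phi}_{H^{\gamma}} \nrm{\phi}_{M^{s}}.
\end{equation*}
Hence $\nrm{\phi}_{L^{2q}_{t} L^{2n}} \aleq \nrm{U}_{X(I)}$. Lemma \ref{lem:W} and H\"older in time give the claim, with the factor $\abs{I}^{1 - n/(2q)} \aleq \abs{I}^{\theta}$.
\end{proof}

\section{Proof of the main theorems} \label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:lwp}]
By Proposition \ref{prop:N}, $\cN : X(I) \to L^{1}_{t}(I; \cH^{\gamma})$ is a continuous polynomial map with $\cN(0) = 0$. If $U$ and $U'$ have norm at most $R$ in $X(I)$, and $\sigma \geq \gamma$, then
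\begin{align}
	\nrm{\cN(U) - \cN(U')}_{L^{1}_{t} \cH^{\gamma}} &\leq C(R) \abs{I}^{\theta} \nrm{U - U'}_{X(I)}, \label{eq:Lip} \\
	\nrm{\cN(U)}_{L^{1}_{t} \cH^{\sigma}} &\leq C_{\sigma}(R) \abs{I}^{\theta} \nrm{U}_{L^{\infty}_{t} \cH^{\sigma}}. \label{eq:tame}
\end{align}

\pfstep{Step 1: Existence}
Let $U_{0} = (f,g)$ and $R = 2 C_{0} R_{0}$. Choose $T \leq 1$ with $C_{0} C(R) (2T)^{\theta} \leq 1/2$. By Lemma \ref{lem:lin} and \eqref{eq:Lip}, the map $U \mapsto \Phi(U_{0}, \cN(U))$ sends the closed ball of radius $R$ in $X(I)$ to itself, with Lipschitz constant at most $1/2$. Its fixed point solves \eqref{eq:system}, and
\begin{equation*}
	\nrm{U}_{X(I)} \leq 2 C_{0} \nrm{U_{0}}_{\cH^{\gamma}} < R, \qquad \nrm{\cN(U)}_{L^{1}_{t} \cH^{\gamma}} \leq \nrm{U_{0}}_{\cH^{\gamma}}.
\end{equation*}
Lemma \ref{lem:S} gives the bound in $S^{\gamma} \times S^{\gamma-1}$. By \S \ref{subsec:elliptic}, $A_{\alpha} \in C_{t}(I; \dot{H}^{1/2})$ and $A_{k}(0) = a_{k}$.

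\pfstep{Step 2: Uniqueness}
By Lemma \ref{lem:S}, two solutions in the class \eqref{eq:class} give solutions $U, U' \in X(I)$ of \eqref{eq:system}. The set of times at which they agree is closed in $I$ and contains $0$. On a short enough interval $I'$ around any such time, Lemma \ref{lem:lin} and \eqref{eq:Lip}, translated in time, give $\nrm{U - U'}_{X(I')} \leq \frac{1}{2} \nrm{U - U'}_{X(I')}$. So the set is also open, and $U = U'$. The potentials agree by \eqref{eq:A}.

\pfstep{Step 3: Smooth dependence}
The map $(U_{0}, U) \mapsto U - \Phi(U_{0}, \cN(U))$ is a continuous polynomial. At a fixed point from Step 1, its derivative in $U$ is within $1/2$ of the identity. By the implicit function theorem, $U \in X(I)$ is a smooth function of $U_{0}$. Then so are $U = \Phi(U_{0}, \cN(U)) \in S^{\gamma} \times S^{\gamma-1}$, by Lemma \ref{lem:S}, and $A_{\alpha} \in C_{t} \dot{H}^{1/2}$, by \S \ref{subsec:elliptic}.

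\pfstep{Step 4: Persistence of regularity}
Let $U_{0} \in \cH^{\sigma}$. By \eqref{eq:tame}, on an interval whose length depends only on $\sigma$ and $R_{0}$, the Picard iterates starting from $U^{(0)} = 0$ satisfy
\begin{equation*}
	\nrm{U^{(n+1)}}_{L^{\infty}_{t} \cH^{\sigma}} \leq C \nrm{U_{0}}_{\cH^{\sigma}} + \tfrac{1}{2} \nrm{U^{(n)}}_{L^{\infty}_{t} \cH^{\sigma}}.
\end{equation*}
Their limit $U$ therefore lies in $L^{\infty}_{t} \cH^{\sigma}$ there. By \eqref{eq:tame} again, $U = \Phi(U_{0}, \cN(U))$ is continuous in $\cH^{\sigma}$. Since $\nrm{U(t)}_{\cH^{\gamma}} < R$ throughout $I$, we can restart this argument with a fixed time step and cover $I$.
\end{proof}

For GWP we need conservation of energy, which requires recovering \eqref{eq:CSH} from \eqref{eq:CSH-C}.

\begin{lemma} \label{lem:energy}
For $\gamma = 1$, the energy of the solutions of Theorem \ref{thm:lwp} is constant.
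\end{lemma}

\begin{proof}
By \S \ref{subsec:elliptic} and Sobolev embedding, $\En$ is a continuous function of $U \in \cH^{1}$. By continuous dependence we may assume that $f$ and $g$ are Schwartz, so that $U \in C_{t} \cH^{\sigma}$ for all $\sigma$. For $\sigma \geq 2$ we have $\cH^{\sigma} \subset \cM^{s}$ by \eqref{eq:Bern}, so $\cN$ is a continuous polynomial on $\cH^{\sigma}$ by \eqref{eq:fixed} and Lemma \ref{lem:W}. Thus $U \in C^{\infty}_{t} \cH^{\sigma}$ and $A_{\alpha} \in C^{\infty}_{t}(\dot{H}^{1/2} \cap \dot{H}^{\sigma})$ for all such $\sigma$. This justifies the computations below.

The potential \eqref{eq:A} satisfies the Coulomb condition, so the wave equation reads $\D^{\alpha} \D_{\alpha} \phi = m \phi + W(\phi)$. Hence $\rd^{\alpha} J_{\alpha} = \Im(\phi \br{\D^{\alpha} \D_{\alpha} \phi}) = 0$, that is, $\rd_{t} J_{0} = \rd_{1} J_{1} + \rd_{2} J_{2}$. Differentiating \eqref{eq:A}, we get
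\begin{equation*}
	F_{01} = \Delta^{-1} \big( \rd_{2} (\rd_{1} J_{1} + \rd_{2} J_{2}) - \rd_{1} (\rd_{2} J_{1} - \rd_{1} J_{2}) \big) = J_{2},
\end{equation*}
and likewise $F_{02} = - J_{1}$ and $F_{12} = -J_{0}$. Using $\D_{t} \D_{k} \phi = \D_{k} \psi - i F_{0k} \phi$ and integrating by parts,
\begin{equation*}
	\frac{\ud \En}{\ud t} = \Re \int \br{\psi} \big( m \phi + W(\phi) - \D^{\alpha} \D_{\alpha} \phi \big) \, \ud x + \int (F_{01} J_{1} + F_{02} J_{2}) \, \ud x = 0. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gwp}]
We argue as in \cite{ST} and \cite{Oh}. The existence time in Theorem \ref{thm:lwp} depends on the data only through a bound for their norm. It therefore suffices to bound $\nrm{U(t)}_{\cH^{1}}$ on bounded subintervals of the maximal interval of existence. By Lemma \ref{lem:energy}, $\En$ is constant there. The assumption on $V$ gives
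\begin{equation*}
	\nrm{\psi}_{2}^{2} + \nrm{\D_{1} \phi}_{2}^{2} + \nrm{\D_{2} \phi}_{2}^{2} \leq 2 \En + \kappa^{2} \nrm{\phi}_{2}^{2}.
\end{equation*}
Since $\rd_{t} \phi = \psi + i A_{0} \phi \in C_{t} L^{2}$ and $A_{0}$ is real,
\begin{equation*}
	\Big\vert \frac{\ud}{\ud t} \nrm{\phi}_{2}^{2} \Big\vert \leq 2 \nrm{\phi}_{2} \nrm{\psi}_{2} \leq 2 \abs{\En} + (1 + \kappa^{2}) \nrm{\phi}_{2}^{2}.
\end{equation*}
By Gronwall, $\phi$, $\psi$ and $\D_{k} \phi$ stay bounded in $L^{2}$ for bounded times. The diamagnetic inequality $\big\vert \rd_{k} \abs{\phi} \big\vert \leq \abs{\D_{k} \phi}$ and Gagliardo-Nirenberg then bound $\nrm{\phi}_{4}$. Finally, $\nrm{A_{k}}_{4} \aleq \nrm{\phi \br{\psi}}_{4/3} \leq \nrm{\phi}_{4} \nrm{\psi}_{2}$ by Hardy-Littlewood-Sobolev, so
\begin{equation*}
	\nrm{\rd_{k} \phi}_{2} \leq \nrm{\D_{k} \phi}_{2} + \nrm{A_{k}}_{4} \nrm{\phi}_{4}
\end{equation*}
stays bounded as well.
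\end{proof}

\end{document}
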